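\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\dint}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The asymptotic volume of the set of stable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
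We determine the exponential rate of the probability that a large real or complex Gaussian matrix has all its eigenvalues in the left half-plane. Equivalently, we find the asymptotic proportion of stable matrices in the Hilbert--Schmidt ball. More generally, we compute in closed form the lower-tail rate function of the rightmost eigenvalue in the real and complex elliptic ensembles. This solves a problem left open by Ben Arous, Fyodorov and Khoruzhenko, and extends the formula of Dean and Majumdar to matrices without symmetry. The main tool is an exact reduction of the planar equilibrium problem in a field $W(x)+ty^2$ to an equilibrium problem on the real line. It also gives a large deviation principle for the real parts of the eigenvalues and a cubic law for the number of unstable directions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A square matrix $A$ is called \emph{stable} if every solution of $\dot y=Ay$ tends to zero. Equivalently, the largest real part $x_{\max}(A)$ of its eigenvalues is negative. How much room the stable matrices occupy among all $n\times n$ matrices is a natural question about volume in high dimensions. Since the work of May \cite{May}, its probabilistic form has been a basic question in the theory of large dynamical systems. For exact and numerical values in small dimensions see \cite{CGM}.

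In the self-adjoint setting the answer is known. Let $\beta\in\{1,2\}$, $\F_1=\R$ and $\F_2=\C$, and let $p_{n,\beta}$ be the proportion of negative definite matrices in the Hilbert--Schmidt ball of self-adjoint $n\times n$ matrices over $\F_\beta$. Dean and Majumdar \cite{DM} solved the equilibrium problem for a logarithmic gas on a half-line and found that
\begin{equation}\label{eq:DM}
p_{n,\beta}^{4/(\beta n^2)}\stackrel{n\to\infty}{\longrightarrow}\frac13 .
\end{equation}
Large deviations of the number of positive eigenvalues were computed in \cite{MNSV}.

Without symmetry, the eigenvalues form a gas in the plane. Its large deviation principle goes back to Ben Arous and Zeitouni \cite{BZ} and to Hiai and Petz \cite{HP}. Under rotation invariant constraints, such as a bound on the spectral radius, the resulting minimization problem can be solved \cite{ATW,CMV}. A half-plane leads instead to a free boundary problem. It was studied by Armstrong, Serfaty and Zeitouni \cite{ASZ}, who obtained qualitative properties of the minimizer and identified it when the half-plane is so remote that all the mass lies on its boundary. This does not cover the left half-plane. Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} met the same problem, for the elliptic ensembles, when counting stable equilibria of random vector fields, and pointed out that a closed-form solution was available only in the self-adjoint case.

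In this paper we solve the half-plane problem. Write $\B^n_\beta$ for the Hilbert--Schmidt unit ball in the space $\Mat_n(\F_\beta)$ of all $n\times n$ matrices, and $\mathscr S^n_\beta$ for the cone of stable matrices.

\begin{thm}\label{thm:volume}
Let $\beta\in\{1,2\}$ and let $\omega=4.4934\ldots$ be the smallest positive solution of $\tan\omega=\omega$. Then
\[
\bigg(\frac{\vol(\B^n_\beta\cap\mathscr S^n_\beta)}{\vol(\B^n_\beta)}\bigg)^{4/(\beta n^2)}
\stackrel{n\to\infty}{\longrightarrow}\frac{\pi(1+\omega^2)}{\omega^3}=0.7337\ldots
\]
\end{thm}

Thus a real matrix with independent standard Gaussian entries is stable with probability $\exp(-(0.0773\ldots+o(1))n^2)$. We shall also see that in a typical stable matrix a proportion $\omega/\pi-1=0.430\ldots$ of the eigenvalues accumulates on the imaginary axis.

Theorem \ref{thm:volume} is one value of a two-parameter formula. For $-1<\tau<1$, the \emph{elliptic ensemble} is the random matrix $X_n\in\Mat_n(\F_\beta)$ with density proportional to
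\begin{equation}\label{eq:ensemble}
\exp\Big(-\frac{\beta n}{2(1-\tau^2)}\,\Re\Tr(XX^*-\tau X^2)\Big).
\end{equation}
For $\tau=0$ its entries are independent, and as $\tau\to1$ it becomes self-adjoint. Its eigenvalues fill the ellipse with semi-axes $1\pm\tau$, see \cite{SCSS}. Throughout the paper we put
\[
\gamma:=\frac{1+\tau}{1-\tau}.
\]
For $\alpha\in[0,\pi]$ define
\begin{equation}\label{eq:param}
\begin{gathered}
r:=\Big(1+\frac\gamma\pi(\alpha-\sin\alpha\cos\alpha)\Big)^{-1/2},\qquad
c:=-\frac{2\gamma r}{\pi}(\sin\alpha-\alpha\cos\alpha),\\
a:=c+2r\cos\alpha .
\end{gathered}
\end{equation}
The map $\alpha\mapsto a$ is a decreasing bijection onto $[-2\sqrt{1+\gamma},2]$ by Lemma \ref{lem:explicit} below. On this interval we regard $\alpha$, $r$ and $c$ as functions of $a$.

\begin{thm}\label{thm:tail}
Let $\beta\in\{1,2\}$, $-1<\tau<1$ and $a\in\R$. Then
\[
\lim_{n\to\infty}\frac{2}{\beta n^2}\log\Pro\Big(x_{\max}(X_n)<\frac{1+\tau}{2}\,a\Big)=-\Psi_\gamma(a),
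\]
where
\[
\Psi_\gamma(a):=
\begin{cases}
0&:a\geq2\\[1mm]
-\log r+\dfrac{ac}{2}+\dfrac{\gamma a r^3\sin^3\alpha}{6\pi}&:-2\sqrt{1+\gamma}\leq a\leq2\\[3mm]
\dfrac12\log(1+\gamma)+\dfrac{\gamma a^2}{2(1+\gamma)}&:a\leq-2\sqrt{1+\gamma}.
\end{cases}
\]
\end{thm}

Let us compare this with \eqref{eq:DM}. At $a=0$ we have $\tan\alpha=\alpha+\pi/\gamma$ and $e^{-2\Psi_\gamma(0)}=r^2$. As $\gamma\to\infty$ this gives $\gamma\alpha^3\to3\pi$, so $r^2\to1/3$. The reason for the larger constant in Theorem \ref{thm:volume} is that a hard wall in the plane acts like a \emph{soft} wall on the line. Indeed, $\Psi_\gamma(a)$ turns out to be the cost of adding the penalty $\frac\gamma2(s-a)_+^2$ to the field of the self-adjoint ensemble. For $\tau=0$, the third regime begins when the wall reaches $-\sqrt2$, in agreement with \cite{ASZ}.

Our approach follows the scheme used by Kabluchko, Prochno and Th\"ale \cite{KPT} for intersections of self-adjoint matrix balls (see \cite{WZ} for recent work on such intersections). Volume is represented by a Gibbs measure, the eigenvalue integral is evaluated on the scale $n^2$ by minimizing a logarithmic energy in an external field, and the minimizer yields a law of large numbers. In \cite{KPT} the minimizer is the classical Ullman distribution. Here the main task is to find it. We prove that the field $W(x)+ty^2$ in the plane and the field
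\[
V(s)=\min_{x\in\R}\{W(x)+t(s-x)^2\}
\]
on the line have the same minimal energy, and we construct the planar minimizer from the one on the line. Neither convexity nor smoothness of $W$ is needed. The reduction therefore applies to general constraints on the real parts of the eigenvalues. It gives their full large deviation principle (Theorem \ref{thm:LDP}) and the large deviations of the number of unstable directions (Theorem \ref{thm:index}). These two rate functions are expressed by one-dimensional variational formulas, not in closed form.

Section \ref{sec:prelim} collects the known results that we use. The reduction to the line is proved in Section \ref{sec:reduction} and transferred to random matrices in Section \ref{sec:LD}. In Section \ref{sec:application} we solve the one-dimensional problem and derive the results on stability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

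We write $z=x+\ii y$ for a point of $\C$, $\C_+$ for the open upper half-plane, and $s_+=\max\{s,0\}$. The spaces $\mathcal P(\R)$ and $\mathcal P(\C)$ of probability measures carry the weak topology. A measure on $\C$ is \emph{symmetric} if it is invariant under complex conjugation. The potential and the Cauchy transform of a compactly supported measure $\mu$ are
\[
L_\mu(z):=\int\log|z-w|\,\mu(\dint w),\qquad G_\mu(z):=\int\frac{\mu(\dint w)}{z-w}.
\]
Thus $\Delta L_\mu=2\pi\mu$, and $\partial_xL_\mu-\ii\partial_yL_\mu=G_\mu$ off the support of $\mu$.

For $\nu\in\mathcal P(\R)$ let $q_\nu:(0,1)\to\R$ be its quantile function and $\widehat\nu$ its characteristic function. The quadratic Wasserstein distance is given by
\[
\mathcal W(\nu,m)^2:=\inf\E(S-T)^2=\int_0^1(q_\nu(v)-q_m(v))^2\,\dint v\in[0,\infty],
\]
where the infimum is over all couplings of $S\sim\nu$ and $T\sim m$. The function $\mathcal W^2$ is jointly convex and lower semicontinuous.

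\subsection{Eigenvalues of the elliptic ensembles}\label{sec:density}

Put
\[
Q_\tau(z):=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau},\qquad
H_n(z_1,\ldots,z_n):=\sum_{i\neq j}\log\frac1{|z_i-z_j|}+n\sum_{j=1}^nQ_\tau(z_j).
\]
If $\beta=2$, the eigenvalues of $X_n$, in random order, have density $Z_n^{-1}e^{-H_n}$ on $\C^n$, see \cite{Ginibre}. If $\beta=1$, there are $k$ real eigenvalues and $l$ conjugate pairs $x_j\pm\ii y_j$ with $y_j>0$, where $k+2l=n$. The part of the eigenvalue distribution with given $(k,l)$ has the density
\begin{equation}\label{eq:real}
Z_n^{-1}\,\frac{2^l}{k!\,l!}\,e^{-H_n/2}\prod_{j=1}^l\chi\Big(y_j\sqrt{\tfrac{2n}{1-\tau^2}}\Big),
\qquad \chi(u):=e^{u^2}\erfc(u),
\end{equation}
on $\R^k\times\C_+^l$, see \cite{Edelman,LS}. Here $H_n$ is evaluated at all $n$ eigenvalues, and the constant $Z_n$ does not depend on $(k,l)$. Both formulas follow from their versions for $\tau=0$ by rescaling, because $\Tr X^2$ is a function of the eigenvalues. We only need that $\frac1{2(1+u)}\leq\chi(u)\leq1$ for $u\geq0$.

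\subsection{Equilibrium measures in external fields}

By a \emph{field} we mean a lower semicontinuous function $Q:\C\to(-\infty,\infty]$ that is finite on some line segment and satisfies $Q(z)\geq c_0|z|^2-C_0$ with $c_0>0$. A function on $\R$ is regarded as a function on $\C$ by setting it equal to $\infty$ off the real axis. The energy of $\mu\in\mathcal P(\C)$ is
\[
\mathscr E_Q(\mu):=\iint K_Q\,\dint\mu\,\dint\mu,\qquad
K_Q(z,w):=\log\frac1{|z-w|}+\frac{Q(z)+Q(w)}2 .
\]
The kernel $K_Q$ is bounded below and tends to $\infty$ as $|z|+|w|\to\infty$. We write $E(Q):=\inf\mathscr E_Q$. The following facts are standard, see \cite[Chapter I]{ST} and \cite[Chapter 5]{HP}.

\begin{lemma}\label{lem:potential}
Let $Q$ be a field.
\begin{itemize}
\item[(i)] The functional $\mathscr E_Q$ is convex and has compact sublevel sets. It has a unique minimizer, the equilibrium measure, which has compact support and finite energy.
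\item[(ii)] Let $\mu\in\mathcal P(\C)$ have compact support and continuous potential. Suppose that $Q-2L_\mu\geq F$ on $\C$ for a constant $F$, with equality $\mu$-almost everywhere. Then $\mu$ is the equilibrium measure, and
\[
E(Q)=\frac12\Big(F+\int Q\,\dint\mu\Big).
\]
\item[(iii)] Let $V:\R\to\R$ be a continuous field with equilibrium measure $\nu$. Then $L_\nu$ is continuous on $\C$, and there is a constant $F$ such that $V-2L_\nu\geq F$ on $\R$, with equality on $\supp\nu$.
\end{itemize}
\end{lemma}

The equilibrium measure of the field $s^2/2$ on $\R$ is the semicircle law $\sigma$, with density $\frac1{2\pi}\sqrt{4-s^2}$ on $[-2,2]$, and its energy is $3/4$. The excess
\[
\mathscr I(\nu):=\mathscr E_{s^2/2}(\nu)-\frac34,\qquad\nu\in\mathcal P(\R),
\]
is the rate function of the self-adjoint Gaussian ensembles \cite{BG}. It satisfies
\begin{equation}\label{eq:fourier}
\mathscr I(\nu)\geq\int_0^\infty|\widehat\nu(k)-\widehat\sigma(k)|^2\,\frac{\dint k}{k}.
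\end{equation}
Indeed, let $\nu$ have compact support and finite energy. By (iii), $\mathscr I(\nu)$ is at least the logarithmic energy of $\nu-\sigma$, which equals the right-hand side \cite[Chapter 6]{Deift}. The general case follows by truncation and Fatou's lemma.

\section{Reduction from the plane to the line}\label{sec:reduction}

Fix $t>0$ and a lower semicontinuous function $W:\R\to(-\infty,\infty]$, not identically $\infty$, with $W(x)\geq c_0x^2-C_0$ for some $c_0>0$. Define
\begin{equation}\label{eq:QV}
Q(x+\ii y):=W(x)+ty^2,\qquad V(s):=\min_{x\in\R}\{W(x)+t(s-x)^2\}.
\end{equation}
The function $V$ is finite and grows at least quadratically. Moreover, $V(s)-ts^2$ is a minimum of affine functions, hence concave. In particular, $V$ is a continuous field on $\R$. This section is devoted to the following result.

\begin{thm}\label{thm:reduction}
We have $E(Q)=E(V)$. The equilibrium measure $\nu$ of $V$ has a bounded density $\varrho$, and for $\nu$-almost every $s$ the minimum in \eqref{eq:QV} is attained at a unique point $\xi(s)$. The equilibrium measure of $Q$ is the distribution of
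\begin{equation}\label{eq:representation}
\xi(S)+\ii\,\frac{\pi}{t}\,\varrho(S)\,U,
\end{equation}
where $S\sim\nu$, and $U$ is uniform on $[-1,1]$ and independent of $S$.
\end{thm}

The construction is motivated as follows. If $\mu$ is the equilibrium measure of $Q$, formal differentiation of $Q-2L_\mu=F$ in the vertical direction suggests that $z+G_\mu(z)/t$ is real on $\supp\mu$, whatever $W$ is. Auxiliary functions of this type are classical in seepage problems \cite{PK}. We construct the inverse of this map from $\nu$ and then verify the variational conditions directly. Similar conformal maps occur in Biane's work on free convolution \cite{Biane}. The closest precedent we know for \eqref{eq:representation} is due to Hall and Ho \cite{HH}. They found that the Brown measure of a self-adjoint element plus an imaginary semicircular element has a density that is constant in the vertical direction, and that it pushes forward to a free convolution on the line.

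We write $L=L_\nu$ and $G=G_\nu$, and let $F$ be the constant from Lemma \ref{lem:potential} (iii).

\subsection{The Cauchy transform of $\nu$}

The first step transfers the concavity of $V(s)-ts^2$ to the potential. The argument by second differences is familiar from obstacle problems, see \cite{Silvestre}.

\begin{lemma}\label{lem:G}
On $\C_+$ we have $\Re G'<t$ and $M:=\sup|G|<\infty$. The measure $\nu$ has a bounded density $\varrho$. For Lebesgue almost every $s\in\R$, the restriction of $L$ to $\R$ is differentiable at $s$ and
\begin{equation}\label{eq:boundary}
\lim_{\eps\downarrow0}G(s+\ii\eps)=t(s-\xi(s))-\ii\pi\varrho(s),\qquad\text{where }\ \xi(s):=s-\frac{L'(s)}t.
\end{equation}
If such an $s$ belongs to $\supp\nu$, then $\xi(s)$ is the unique minimizer in \eqref{eq:QV}.
\end{lemma}

\begin{proof}
For $\delta>0$ let $D(w):=L(w+\delta)+L(w-\delta)-2L(w)$. This function is continuous on $\C$, subharmonic off $\supp\nu$, and tends to $0$ at infinity. For $s\in\supp\nu$, Lemma \ref{lem:potential} (iii) gives
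\[
2D(s)\leq V(s+\delta)+V(s-\delta)-2V(s)\leq2t\delta^2 .
\]
By the maximum principle, $D\leq t\delta^2$ on $\C$. Hence
\begin{equation}\label{eq:convex}
u\mapsto tu^2-2L(u+\ii v)\quad\text{is convex for every }v\geq0.
\end{equation}
In particular $\Re G'\leq t$ on $\C_+$. The inequality is strict, since $\Re G'$ is harmonic and tends to $0$ at infinity.

Choose $R$ with $\supp\nu\subset[-R+1,R-1]$. Then $|G(u+\ii v)|\leq1$ if $|u|\geq R$ or $v\geq1$. By the Cauchy--Riemann equations, $tu-\Re G(u+\ii v)$ increases in $u$, and $tv-\Im G(u+\ii v)$ increases in $v$. For $|u|<R$ and $0<v<1$ this yields
\[
|\Re G(u+\ii v)|\leq1+2tR,\qquad 0<-\Im G(u+\ii v)\leq1+t .
\]
So $G$ is bounded. Since $-\pi^{-1}\Im G$ is the Poisson integral of $\nu$, the measure $\nu$ has a bounded density, and the imaginary parts in \eqref{eq:boundary} converge almost everywhere. The real parts converge wherever $L'$ exists, by \eqref{eq:convex} and the convergence of derivatives of convex functions. This excludes at most countably many points.

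Finally, let $s\in\supp\nu$ and let $x$ be a minimizer in \eqref{eq:QV}. Then
\[
2L(u)+F\leq V(u)\leq W(x)+t(u-x)^2\qquad\text{for all }u\in\R,
\]
with equality at $u=s$. If $L'(s)$ exists, it must equal $t(s-x)$, and so $x=\xi(s)$.
\end{proof}

\subsection{The planar potential}

Let $\mu$ be the distribution of \eqref{eq:representation}, and put $\eta:=\pi\varrho/t$. Then $\mu$ has compact support, and for continuous $\varphi$,
\begin{equation}\label{eq:mu}
\int\varphi\,\dint\mu=\frac t{2\pi}\int_\R\int_{-\eta(s)}^{\eta(s)}\varphi(\xi(s)+\ii y)\,\dint y\,\dint s .
\end{equation}

\begin{lemma}\label{lem:EL}
The potential $L_\mu$ is continuous, and $Q-2L_\mu\geq F$ on $\C$, with equality $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
\textit{Step 1: A conformal map.} Fix $0<\eps<1$. On the closed upper half-plane put
\[
G_\eps(w):=G(w+\ii\eps),\qquad f(w):=w-\frac{G_\eps(w)}t .
\]
By Lemma \ref{lem:G}, $\Re f'>0$. Integrating $f'$ along segments shows that $f$ is injective. Also $f(w)-w\to0$ as $w\to\infty$. For $s\in\R$ write $f(s)=\xi_\eps(s)+\ii\eta_\eps(s)$. Then $\xi_\eps$ is an increasing diffeomorphism of $\R$ and $\eta_\eps>0$. Thus $\Gamma:=f(\R)$ is the graph of a smooth positive function. The set $f(\C_+)$ is connected, and it is both open and closed in $\C\setminus\Gamma$, because $f$ is injective, open and proper. It is therefore the region above $\Gamma$.

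\smallskip\noindent
\textit{Step 2: An approximate potential.} We define a function $h_\eps$ on $\C$ with $h_\eps(\bar z)=h_\eps(z)$. Between $\Gamma$ and its mirror image, set
\begin{equation}\label{eq:inside}
h_\eps(\xi_\eps(s)+\ii y):=2L(s+\ii\eps)-t(s-\xi_\eps(s))^2+ty^2,\qquad|y|\leq\eta_\eps(s).
\end{equation}
Above $\Gamma$, set
\begin{equation}\label{eq:outside}
h_\eps(f(w)):=2L(w+\ii\eps)-\frac1t\Re\big(G_\eps(w)^2\big),\qquad w\in\C_+ .
\end{equation}
The two expressions agree on $\Gamma$, because
\begin{equation}\label{eq:Geps}
G_\eps(s)=t(s-\xi_\eps(s))-\ii t\eta_\eps(s).
\end{equation}

The right-hand side of \eqref{eq:outside} is the real part of a holomorphic function of $w$ with derivative $2G_\eps-2G_\eps G_\eps'/t=2G_\eps f'$. The derivative in $s$ of the right-hand side of \eqref{eq:inside} is $2t(s-\xi_\eps(s))\xi_\eps'(s)$. Consequently,
\begin{equation}\label{eq:gradient}
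\partial_xh_\eps-\ii\,\partial_yh_\eps=
\begin{cases}
2G_\eps(w)&:z=f(w),\ w\in\C_+\\
2t(s-x)-2\ii ty&:x=\xi_\eps(s),\ |y|<\eta_\eps(s).
\end{cases}
\end{equation}
By \eqref{eq:Geps} the gradients also agree on $\Gamma$. So $h_\eps$ is of class $C^1$, and $|\nabla h_\eps|\leq2M$.

The function $h_\eps$ is harmonic above $\Gamma$. In the middle region, \eqref{eq:gradient} gives $\Delta h_\eps=2t/\xi_\eps'(s)$. Since the gradient is continuous, the two curves do not contribute to the distributional Laplacian. Hence, for $\varphi\in C_c^\infty(\C)$,
\begin{equation}\label{eq:laplace}
\frac1{4\pi}\int_\C h_\eps\,\Delta\varphi\,\dint x\,\dint y
=\frac t{2\pi}\int_\R\int_{-\eta_\eps(s)}^{\eta_\eps(s)}\varphi(\xi_\eps(s)+\ii y)\,\dint y\,\dint s .
\end{equation}
Moreover, $G_\eps(w)=O(1/|w|)$ uniformly in $\eps$. Thus \eqref{eq:inside} and \eqref{eq:outside} show that $h_\eps(z)-2\log|z|\to0$ as $z\to\infty$, uniformly in $\eps$.

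\smallskip\noindent
\textit{Step 3: Comparison with $Q$.} At a point $z=f(w)$ above $\Gamma$ we have
\[
\partial_yh_\eps=-2\Im G_\eps(w)=2t(y-\Im w)\leq2ty .
\]
Therefore \eqref{eq:inside} holds as an upper bound for all $y\in\R$. Given $z=x+\ii y$, choose $s$ with $\xi_\eps(s)=x$. Since $L(s+\ii\eps)\leq L(s)+M\eps$, we obtain
\begin{equation}\label{eq:comparison}
h_\eps(z)\leq V(s)-F+2M\eps-t(s-x)^2+ty^2\leq Q(z)-F+2M\eps .
\end{equation}

\smallskip\noindent
\textit{Step 4: Passage to the limit.} By the Arzel\`a--Ascoli theorem, $h_\eps$ converges locally uniformly to a continuous function $h$ along a sequence $\eps\to0$. By \eqref{eq:boundary} and \eqref{eq:Geps}, $\xi_\eps\to\xi$ and $\eta_\eps\to\eta$ almost everywhere, while $|\xi_\eps(s)-s|$ and $\eta_\eps(s)$ are at most $M/t$. Dominated convergence in \eqref{eq:laplace}, together with \eqref{eq:mu}, gives $\Delta h=4\pi\mu$. By Weyl's lemma, the subharmonic functions $h$ and $2L_\mu$ differ by a harmonic function. It vanishes at infinity, so $h=2L_\mu$. Thus $L_\mu$ is continuous, and the asserted inequality follows from \eqref{eq:comparison}.

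Finally, let $s\in\supp\nu$ satisfy \eqref{eq:boundary}, and let $|y|<\eta(s)$. Then \eqref{eq:inside} applies for all small $\eps$. In the limit, using $2L(s)=V(s)-F$ and the last assertion of Lemma \ref{lem:G}, we get
\[
h(\xi(s)+\ii y)=V(s)-F-t(s-\xi(s))^2+ty^2=Q(\xi(s)+\ii y)-F .
\]
By \eqref{eq:mu}, equality holds $\mu$-almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

By Lemma \ref{lem:EL} and Lemma \ref{lem:potential} (ii), $\mu$ is the equilibrium measure of $Q$. The constant $F$ is the same for the two problems, and so
\[
2\big(E(Q)-E(V)\big)=\int Q\,\dint\mu-\int V\,\dint\nu
=\frac{\pi^2}{3t}\int_\R\varrho^3\,\dint s-t\int_\R(s-\xi)^2\varrho\,\dint s .
\]
The right-hand side vanishes by a classical identity for the Hilbert transform. Indeed, Cauchy's theorem gives $\int_\R G(s+\ii\eps)^3\,\dint s=0$. Take imaginary parts and let $\eps\to0$, using \eqref{eq:boundary} and the bound $|G(s+\ii\eps)|\leq C/(1+|s|)$. This yields
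\[
\int_\R\big(\pi^3\varrho^3-3\pi t^2(s-\xi)^2\varrho\big)\,\dint s=0 .
\]
Hence $E(Q)=E(V)$. The other assertions are contained in Lemma \ref{lem:G}. \hfill$\Box$

\medskip

For the elliptic ensembles we use the theorem in the following form.

\begin{cor}\label{cor:elliptic}
Let $\phi:\R\to(-\infty,\infty]$ be lower semicontinuous, bounded below and not identically $\infty$. Then Theorem \ref{thm:reduction} applies, with $t=1/(1-\tau)$, to the fields
\[
Q(z)=Q_\tau(z)+\phi\Big(\frac{2x}{1+\tau}\Big),\qquad
V(s)=\frac{s^2}2+\min_{u\in\R}\Big\{\phi(u)+\frac\gamma2(s-u)^2\Big\}.
\]
The point $\xi(s)$ is $(1+\tau)/2$ times the minimizing $u$. In particular, $E(Q_\tau)=3/4$.
\end{cor}

\begin{proof}
For $x=(1+\tau)u/2$ we have
\[
\frac{x^2}{1+\tau}+\frac{(s-x)^2}{1-\tau}=\frac{s^2}2+\frac\gamma2(s-u)^2 .
\]
The last assertion is the case $\phi=0$.
\end{proof}

\section{Large deviations for the real parts of the eigenvalues}\label{sec:LD}

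Let $z_1,\ldots,z_n$ be the eigenvalues of $X_n$. We consider the random measures
\[
\mu_n:=\frac1n\sum_{j=1}^n\delta_{z_j},\qquad m_n:=\frac1n\sum_{j=1}^n\delta_{2\Re z_j/(1+\tau)},
\]
and abbreviate $\mathscr E:=\mathscr E_{Q_\tau}$.

\subsection{From probabilities to energies}

The next lemma is a variant of the large deviation principles in \cite{BZ,HP} and is proved by the usual method. We include the proof because stability constrains every eigenvalue, and a lower bound for such an event does not follow from the large deviation principle alone.

\begin{lemma}\label{lem:laplace}
\begin{itemize}
\item[(i)] For every closed set $\mathcal C\subset\mathcal P(\C)$,
\[
\limsup_{n\to\infty}\frac2{\beta n^2}\log\Pro(\mu_n\in\mathcal C)\leq\frac34-\inf_{\mathcal C}\mathscr E .
\]
\item[(ii)] Let $b\in(-\infty,\infty]$, and let $\mu\in\mathcal P(\C)$ be symmetric with $\mu(\{\Re z\leq b\})=1$. For every open set $\mathcal U\ni\mu$,
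\[
\liminf_{n\to\infty}\frac2{\beta n^2}\log\Pro\big(\mu_n\in\mathcal U,\ x_{\max}(X_n)<b\big)\geq\frac34-\mathscr E(\mu).
\]
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove both bounds with $Z_n\Pro$ in place of $\Pro$ and without the term $3/4$. Indeed, the equilibrium measure of $Q_\tau$ is symmetric, so these bounds, applied to the whole space, give $\frac{2}{\beta n^2}\log Z_n\to-E(Q_\tau)=-3/4$.

(i) For $T\in\mathbb N$ let $\mathscr E^T$ be the energy with the bounded continuous kernel $\min\{K_{Q_\tau},T\}$. Then
\[
H_n=\sum_{i\neq j}K_{Q_\tau}(z_i,z_j)+\sum_jQ_\tau(z_j)\geq n^2\mathscr E^T(\mu_n)-Tn+\sum_jQ_\tau(z_j).
\]
Integrating the densities of Section \ref{sec:density}, we find for fixed $T$ that
\[
Z_n\Pro(\mu_n\in\mathcal C)\leq\exp\Big(-\frac{\beta n^2}2\inf_{\mathcal C}\mathscr E^T+O(n)\Big).
\]
It remains to see that $\inf_{\mathcal C}\mathscr E^T\to\inf_{\mathcal C}\mathscr E$. Suppose that $\lambda_T\in\mathcal C$ and $\mathscr E^T(\lambda_T)\leq A$ for all $T$. The growth of the kernel makes the sequence $(\lambda_T)$ tight. Any limit point $\lambda\in\mathcal C$ satisfies $\mathscr E^T(\lambda)\leq A$ for each fixed $T$, and hence $\mathscr E(\lambda)\leq A$.

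(ii) We may assume that $\mathscr E(\mu)<\infty$. Condition $\mu$ on a large centered disc, which changes $\mu$ and its energy arbitrarily little. Then convolve with the uniform distribution on the disc with center $-2\eps$ and radius $\eps$. The convolution does not increase the logarithmic part of the energy, by superharmonicity of $-\log|z|$, and it changes $\int Q_\tau\,\dint\mu$ by $O(\eps)$. We may therefore assume that $\mu$ has a bounded density and compact support in $\{\Re z<b\}$.

We define a trial distribution $\widetilde\Pro$ for the eigenvalues. If $\beta=2$, take $n$ independent points with law $\mu$. If $\beta=1$, take $\lfloor n/2\rfloor$ independent points with law $2\mu|_{\C_+}$, together with their conjugates. For odd $n$, add an independent point that is uniform on a fixed compact subinterval of $(-\infty,b)$. In each case $\widetilde\Pro$ has a density bounded by $C^n$, and
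\[
\widetilde\E H_n=n^2\mathscr E(\mu)+O(n).
\]
For $\beta=1$ this uses the symmetry of $\mu$, the local boundedness of $L_\mu$ and the $\mu$-integrability of $\log|y|$.

Let $\Omega_n$ be the event in (ii). The law of large numbers gives $\widetilde\Pro(\Omega_n)\to1$. Since $H_n\geq-Cn^2$, it follows that $\widetilde\E[H_n\mid\Omega_n]\leq n^2\mathscr E(\mu)+o(n^2)$. On the support of $\widetilde\Pro$, the factors in \eqref{eq:real} other than $Z_n^{-1}e^{-H_n/2}$ have product at least $e^{-O(n\log n)}$. By Jensen's inequality,
\[
Z_n\Pro(\Omega_n)\geq e^{-O(n\log n)}\,\widetilde\E\big[e^{-\beta H_n/2}\mid\Omega_n\big]
\geq\exp\Big(-\frac{\beta n^2}2\mathscr E(\mu)-o(n^2)\Big).\qedhere
\]
\end{proof}

\subsection{The rate function}

The rate function of the real parts is obtained from that of the self-adjoint ensemble by an infimal convolution with the squared Wasserstein distance.

\begin{thm}\label{thm:LDP}
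Let $\beta\in\{1,2\}$ and $-1<\tau<1$. The measures $m_n$ satisfy a large deviation principle on $\mathcal P(\R)$ with speed $\beta n^2/2$ and good rate function
\[
\mathscr J_\gamma(m):=\inf_{\nu\in\mathcal P(\R)}\Big\{\mathscr I(\nu)+\frac\gamma2\,\mathcal W(\nu,m)^2\Big\}.
\]
\end{thm}

\begin{proof}
Let $\Pi\mu$ be the image of $\mu$ under $z\mapsto2\Re z/(1+\tau)$, and put
\[
\mathscr A(m):=\inf\{\mathscr E(\mu)-3/4:\Pi\mu=m\}.
\]
By Lemma \ref{lem:potential} (i), $\mathscr A$ is convex and has compact sublevel sets. Averaging $\mu$ with its mirror image preserves $\Pi\mu$ and does not increase $\mathscr E$. So the infimum may be restricted to symmetric measures. Since $\Pi$ is continuous, Lemma \ref{lem:laplace} with $b=\infty$ gives the large deviation principle with rate function $\mathscr A$.

The function $\mathscr J_\gamma$ is also convex. It is lower semicontinuous, because $\mathcal W$ is lower semicontinuous and $\mathscr I$ has compact sublevel sets. Let $\phi$ be bounded and continuous, and let $Q$ and $V$ be as in Corollary \ref{cor:elliptic}. For fixed $\nu$, moving each point $s$ to the smallest minimizing $u$ shows that
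\[
\inf_m\Big\{\int\phi\,\dint m+\frac\gamma2\mathcal W(\nu,m)^2\Big\}=\int\min_u\Big\{\phi(u)+\frac\gamma2(s-u)^2\Big\}\,\nu(\dint s).
\]
Therefore,
\[
\inf_m\Big\{\mathscr J_\gamma(m)+\int\phi\,\dint m\Big\}=E(V)-\frac34=E(Q)-\frac34=\inf_m\Big\{\mathscr A(m)+\int\phi\,\dint m\Big\}.
\]
Thus $\mathscr A$ and $\mathscr J_\gamma$ have the same Legendre transform, and they coincide by the Fenchel--Moreau theorem.
\end{proof}

\section{Application to the stability of random matrices}\label{sec:application}

Let $\phi$ vanish on $(-\infty,a]$ and be infinite elsewhere. Corollary \ref{cor:elliptic} then reduces the equilibrium problem in the half-plane $\{\Re z\leq(1+\tau)a/2\}$ to the one for
\begin{equation}\label{eq:Va}
V_a(s):=\frac{s^2}2+\frac\gamma2(s-a)_+^2,\qquad\text{with}\qquad\xi(s)=\frac{1+\tau}2\min\{s,a\}.
\end{equation}
We denote the equilibrium measure of $V_a$ by $\nu_a$ and its density by $\varrho_a$.

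\subsection{The equilibrium problem with a soft wall}

\begin{lemma}\label{lem:explicit}
The map $\alpha\mapsto a$ in \eqref{eq:param} is a decreasing bijection from $[0,\pi]$ onto $[-2\sqrt{1+\gamma},2]$. For $a$ in this interval, $\nu_a$ has support $[c-2r,c+2r]$, and for $0\leq\theta\leq\pi$,
\begin{equation}\label{eq:density}
\begin{gathered}
\varrho_a(c+2r\cos\theta)=\frac r\pi\Big[\Big(1+\frac{\gamma\alpha}\pi\Big)\sin\theta+\frac\gamma\pi(\cos\theta-\cos\alpha)\,\ell(\theta)\Big],\\
\ell(\theta):=\log\bigg|\frac{\sin\frac{\theta+\alpha}2}{\sin\frac{\theta-\alpha}2}\bigg|,
\end{gathered}
\end{equation}
with the density extended by continuity at $\theta=\alpha$. For $a\geq2$ we have $\nu_a=\sigma$. For $a\leq-2\sqrt{1+\gamma}$, $\nu_a$ is the semicircle law with mean $\gamma a/(1+\gamma)$ and variance $1/(1+\gamma)$. In all cases,
\[
E(V_a)=\frac34+\Psi_\gamma(a).
\]
\end{lemma}

\begin{proof}
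\textit{Step 1: The measure.} Fix $\alpha\in[0,\pi]$, define $r$, $c$ and $a$ by \eqref{eq:param}, and let $J:=[c-2r,c+2r]$. Put
\[
\psi(\theta):=V_a'(c+2r\cos\theta)=c+2r\cos\theta+2\gamma r(\cos\theta-\cos\alpha)_+ .
\]
Its coefficients $\psi_k:=\frac1\pi\int_0^\pi\psi(\theta)\cos k\theta\,\dint\theta$ are $O(k^{-2})$. Direct integration gives
\begin{equation}\label{eq:coeff}
\begin{gathered}
\psi_0=c+\frac{2\gamma r}\pi(\sin\alpha-\alpha\cos\alpha)=0,\\
\psi_1=r+\frac{\gamma r}\pi(\alpha-\sin\alpha\cos\alpha)=\frac1r,\qquad
\psi_2=\frac{2\gamma r}{3\pi}\sin^3\alpha .
\end{gathered}
\end{equation}
For $w=c+r(\zeta+1/\zeta)$ with $|\zeta|>1$ let $G(w):=\sum_{k\geq1}\psi_k\zeta^{-k}$. This function is holomorphic off $J$, and $wG(w)\to1$ at infinity. At $s=c+2r\cos\theta$ it has the continuous boundary values $\frac12V_a'(s)\mp\ii\pi\varrho(s)$ from above and below, where, by the formula for the conjugate function,
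\[
\pi\varrho(s)=\sum_{k\geq1}\psi_k\sin k\theta=\frac{\sin\theta}{2\pi}\int_0^\pi\frac{\psi(\vartheta)-\psi(\theta)}{\cos\vartheta-\cos\theta}\,\dint\vartheta .
\]
Since $V_a'$ is strictly increasing, $\varrho>0$ in the interior of $J$. By Cauchy's formula, $G$ is the Cauchy transform of the probability measure $\nu:=\varrho\,\dint s$. The principal value integral of $(\cos\vartheta-\cos\theta)^{-1}$ is zero over $[0,\pi]$ and equals $\ell(\theta)/\sin\theta$ over $[0,\alpha]$. Hence $\varrho$ is given by \eqref{eq:density}.

The function $V_a-2L_\nu$ is of class $C^1$ on $\R$, and its derivative vanishes on $J$. It is convex on each component of $\R\setminus J$. So it equals a constant $F$ on $J$ and is at least $F$ elsewhere. By Lemma \ref{lem:potential} (ii), $\nu=\nu_a$.

In particular, $a$ determines $J$ and thus $r$. Since $r$ is strictly decreasing in $\alpha$, the continuous map $\alpha\mapsto a$ is injective. Its values at $0$ and $\pi$ are $2$ and $-2\sqrt{1+\gamma}$, which proves the first assertion.

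\smallskip\noindent
\textit{Step 2: The energy.} We use the identity
\begin{equation}\label{eq:euler}
2V_a(s)=(s-a)V_a'(s)+as .
\end{equation}
The potential of the arcsine distribution on $J$ equals $\log r$ on $J$. Integrating $V_a-2L_\nu=F$ against this distribution and using \eqref{eq:coeff} and \eqref{eq:euler}, we obtain
\[
F=1+\frac{ac}2-2\log r .
\]
The energy is stationary at $\nu$ under translations and dilations. This gives $\int V_a'\,\dint\nu=0$ and $\int sV_a'\,\dint\nu=1$. The sine series for $\varrho$ gives $\int s\,\dint\nu=c+r^2\psi_2$. By \eqref{eq:euler},
\[
\int V_a\,\dint\nu=\frac12+\frac a2(c+r^2\psi_2).
\]
Lemma \ref{lem:potential} (ii) now yields
\[
E(V_a)=\frac34-\log r+\frac{ac}2+\frac{ar^2\psi_2}4=\frac34+\Psi_\gamma(a).
\]

\smallskip\noindent
\textit{Step 3: The other values of $a$.} If $a\geq2$, then $V_a(s)\geq s^2/2$ with equality on $[-2,2]$. So $\nu_a=\sigma$ and $E(V_a)=3/4$. If $a\leq-2\sqrt{1+\gamma}$, the semicircle law in the statement is supported in $[a,\infty)$, where
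\[
V_a(s)=\frac{1+\gamma}2\Big(s-\frac{\gamma a}{1+\gamma}\Big)^2+\frac{\gamma a^2}{2(1+\gamma)} .
\]
It satisfies the variational equality on its support, and the inequality elsewhere follows by convexity as in Step 1. Its energy is obtained from $E(s^2/2)=3/4$ by scaling.
\end{proof}

\subsection{The probability of stability and a weak law of large numbers}

Let $\mu^{(a)}$ be the distribution of
\begin{equation}\label{eq:limit}
\frac{1+\tau}2\min\{S,a\}+\ii\,(1-\tau)\pi\varrho_a(S)\,U,
\end{equation}
where $S\sim\nu_a$, and $U$ is uniform on $[-1,1]$ and independent of $S$. This measure has the constant density $1/(\pi(1-\tau^2))$ on the region
\[
\Big\{\frac{1+\tau}2\,s+\ii y:\ s<a,\ |y|<(1-\tau)\pi\varrho_a(s)\Big\},
\]
and its remaining mass lies on the line $\Re z=(1+\tau)a/2$. Thus \eqref{eq:density} describes the free boundary explicitly. The following result contains Theorem \ref{thm:tail}.

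\begin{thm}\label{thm:full}
Let $\beta\in\{1,2\}$, $-1<\tau<1$, $a\in\R$ and $b:=(1+\tau)a/2$. Then
\[
\lim_{n\to\infty}\frac2{\beta n^2}\log\Pro(x_{\max}(X_n)<b)=-\Psi_\gamma(a).
\]
Conditionally on $x_{\max}(X_n)<b$, the measures $\mu_n$ converge weakly in probability to $\mu^{(a)}$.
\end{thm}

\begin{proof}
Let $\mathcal C_b$ be the closed set of probability measures concentrated on $\{\Re z\leq b\}$. By Corollary \ref{cor:elliptic}, \eqref{eq:Va} and Lemma \ref{lem:explicit}, the symmetric measure $\mu^{(a)}$ is the unique minimizer of $\mathscr E$ on $\mathcal C_b$, and the minimum is $3/4+\Psi_\gamma(a)$. The two parts of Lemma \ref{lem:laplace} give the limit.

Let $\mathcal U$ be an open neighborhood of $\mu^{(a)}$. Since $\mathscr E$ has compact sublevel sets, its infimum over $\mathcal C_b\setminus\mathcal U$ is strictly larger than $3/4+\Psi_\gamma(a)$. By Lemma \ref{lem:laplace} (i), the conditional probability that $\mu_n\notin\mathcal U$ tends to zero.
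\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Take $\tau=0$, so that $\gamma=1$. The density \eqref{eq:ensemble} then depends only on the Hilbert--Schmidt norm. If $Y$ is uniform on $[0,1]$ and independent of $X_n$, polar integration shows that
\begin{equation}\label{eq:sampling}
Y^{1/(\beta n^2)}\,\frac{X_n}{\|X_n\|_{\mathrm{HS}}}
\end{equation}
is uniform on $\B^n_\beta$. Stability is invariant under multiplication by positive numbers. Hence the volume ratio equals $\Pro(x_{\max}(X_n)<0)$, and by Theorem \ref{thm:full} the required limit is $e^{-2\Psi_1(0)}=r^2$.

By \eqref{eq:param}, the equation $a=0$ reads $\sin\alpha=(\pi+\alpha)\cos\alpha$. Its solution in $(0,\pi)$ is $\alpha=\omega-\pi$. Since $\sin\omega\cos\omega=\omega/(1+\omega^2)$, we conclude that
\[
r^2=\frac{\pi}{\omega-\sin\omega\cos\omega}=\frac{\pi(1+\omega^2)}{\omega^3}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:typical}
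Let $A_n$ be uniformly distributed on $\B^n_\beta\cap\mathscr S^n_\beta$. The empirical eigenvalue distribution of $\sqrt n\,A_n$ converges weakly in probability to the measure $\mu^{(0)}$ with $\tau=0$. This measure gives mass $\omega/\pi-1$ to the imaginary axis.
\end{cor}

\begin{proof}
In \eqref{eq:sampling}, the event that $X_n$ is stable depends only on $X_n/\|X_n\|_{\mathrm{HS}}$. It is therefore independent of $(Y,\|X_n\|_{\mathrm{HS}})$. Since $\|X_n\|_{\mathrm{HS}}^2/n$ and $Y^{1/(\beta n^2)}$ tend to $1$ in probability, the convergence follows from Theorem \ref{thm:full}.

By \eqref{eq:limit}, the mass of the wall is $\nu_a((a,\infty))$. We have $\ell(0)=0$ and $\ell'(\theta)=\sin\alpha/(\cos\theta-\cos\alpha)$. Integration by parts gives
\[
\int_0^\alpha(\cos\theta-\cos\alpha)\,\ell(\theta)\sin\theta\,\dint\theta=\frac12\sin\alpha\,(\sin\alpha-\alpha\cos\alpha).
\]
From \eqref{eq:density} and \eqref{eq:param} we then get
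\begin{align*}
\nu_a((a,\infty))
&=\frac{r^2}\pi\Big[\Big(1+\frac{\gamma\alpha}\pi\Big)(\alpha-\sin\alpha\cos\alpha)+\frac\gamma\pi\sin\alpha\,(\sin\alpha-\alpha\cos\alpha)\Big]\\
&=\frac\alpha\pi-\frac{ar\sin\alpha}{2\pi}.
\end{align*}
For $a=0$ and $\gamma=1$ this equals $\omega/\pi-1$.
\end{proof}

\subsection{The number of unstable directions}

Fix $|a|<2$ and let $N_n$ be the number of eigenvalues of $X_n$ with real part greater than $(1+\tau)a/2$. The typical value of $N_n/n$ is $\kappa_a:=\sigma((a,\infty))$. We state the result for the lower tail. The upper tail follows on replacing $X_n$ by $-X_n$.

\begin{thm}\label{thm:index}
For $0<\kappa<\kappa_a$,
\[
\lim_{n\to\infty}\frac2{\beta n^2}\log\Pro(N_n\leq\kappa n)=-\Theta(\kappa),
\]
where
\[
\Theta(\kappa):=\inf_{\nu\in\mathcal P(\R)}\Big\{\mathscr I(\nu)+\frac\gamma2\int_0^{1-\kappa}(q_\nu(v)-a)_+^2\,\dint v\Big\}.
\]
Moreover,
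\begin{equation}\label{eq:cubic}
\lim_{\delta\downarrow0}\frac{\Theta(\kappa_a-\delta)}{\delta^3}=\frac{2\pi^2\gamma}{3(4-a^2)} .
\end{equation}
\end{thm}

\begin{proof}
The event in question says that $m_n$ lies in the closed set $\{m:m((a,\infty))\leq\kappa\}$. Every $m$ in this set satisfies $q_m\leq a$ on $(0,1-\kappa)$, and so $\mathscr J_\gamma(m)\geq\Theta(\kappa)$. Theorem \ref{thm:LDP} gives the upper bound.

For the lower bound, fix $\nu$ with $\mathscr I(\nu)<\infty$ and let $0<\eps<\kappa$. Define $m$ by $q_m=\min\{q_\nu,a-\eps\}$ on $(0,1-\kappa+\eps]$ and $q_m=q_\nu$ elsewhere. It belongs to the open set $\{m:m([a,\infty))<\kappa\}$, and
\[
\mathscr J_\gamma(m)\leq\mathscr I(\nu)+\frac\gamma2\int_0^{1-\kappa+\eps}(q_\nu(v)-a+\eps)_+^2\,\dint v .
\]
Apply Theorem \ref{thm:LDP}, let $\eps\to0$ and take the infimum over $\nu$.

We turn to \eqref{eq:cubic}. Since $q_\sigma(1-\kappa_a)=a$ and $q_\sigma'(1-\kappa_a)=2\pi/\sqrt{4-a^2}$, we have
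\[
g(\delta):=\frac\gamma2\int_0^{1-\kappa_a+\delta}(q_\sigma(v)-a)_+^2\,\dint v=\Big(\frac{2\pi^2\gamma}{3(4-a^2)}+o(1)\Big)\delta^3 .
\]
The choice $\nu=\sigma$ gives $\Theta(\kappa_a-\delta)\leq g(\delta)$.

For the converse it suffices to consider measures with $\mathscr I(\nu)\leq g(\delta)$. Their second moments are uniformly bounded, so $|\widehat\nu(k)-\widehat\sigma(k)|\leq C|k|$. Let $d$ be the uniform distance between the distribution functions of $\nu$ and $\sigma$. Since $\sigma$ has a bounded density, Esseen's inequality \cite[Section XVI.3]{Feller} gives the first bound in
\[
d\leq C\int_0^T|\widehat\nu(k)-\widehat\sigma(k)|\,\frac{\dint k}k+\frac CT\leq C'\sqrt{\mathscr I(\nu)\log T}+\frac{C'}T,\qquad T>1 .
\]
For the second, split the integral at $1/T$ and use \eqref{eq:fourier} with the Cauchy--Schwarz inequality. Taking $T=\delta^{-2}$, we obtain $d=o(\delta)$ uniformly in $\nu$. Finally, $q_\nu(v)\geq q_\sigma(v-d)$ for $v>d$. Hence $\Theta(\kappa_a-\delta)\geq g(\delta-o(\delta))$, which proves \eqref{eq:cubic}.
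\end{proof}

\begin{rmk}
For $a=0$ and independent entries, the limit in \eqref{eq:cubic} is $\pi^2/6$. Cubic laws are known for the number of particles in a disc \cite{ATW,JLM}, where rotational symmetry is available. In the self-adjoint ensembles the cost is much larger, of order $\delta^2/\log(1/\delta)$, see \cite{MNSV}.
\end{rmk}

\end{document}
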